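# Popularity Is Tractable Exactly for Generalized Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** An allocation is popular if no feasible allocation defeats it in a vote. Kavitha, Király, Matuschke, Schlotter and Schmidt-Kraepelin showed how to find a popular perfect matching when all votes are equal. We determine how far this tractability extends. For every finite set of constraint types added to the assignment problem, the problem is polynomial if all of them are generalized matroids, and NP-hard otherwise.

Our algorithm handles any matroid, arbitrary voter weights and arbitrary, even cyclic, preferences. It rests on a rigidity theorem for dual certificates, which reduces popularity to the $\ell_\infty$-contraction problem solved in 2026. Conversely, weighted popular assignment already contains mean-payoff games.

We also settle the approximability of McCutchen's unpopularity factor: it is NP-hard to distinguish factor $2$ from factor $n^{1-\varepsilon}$. Finally, we answer two open questions of Kavitha et al.

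## 1. Introduction

### 1.1 The model

There are $n$ voters. Voter $a$ has a set $E_a$ of *options*. These sets are disjoint, and their union is $E$. A family $\mathcal F\subseteq 2^E$ describes what is feasible. An *outcome* is a set $M\in\mathcal F$ containing exactly one option $M_a$ of each voter.

Voter $a$ compares options by an integer function $\varphi_a$ with $\varphi_a(f,e)=-\varphi_a(e,f)$. Put
$$\Delta(N,M)=\sum_a\varphi_a(N_a,M_a).$$
An outcome $M$ is *popular*, or a weak Condorcet winner, if $\Delta(N,M)\le0$ for every outcome $N$.

For a *weighted voter* with weight $w_a>0$, the value $\varphi_a(f,e)$ is $w_a$ if she prefers $f$, is $-w_a$ if she prefers $e$, and is $0$ otherwise. General $\varphi_a$ also express intensities of preference and penalties for being unmatched. They can also describe a seat with its own electorate, whose majority margins may be cyclic.

The central case is that $\mathcal F$ is the set of bases of a matroid. Partition matroids give assignments (perfect matchings), and graphic matroids give arborescences. To let voters go unserved, as in matchings and branchings, add a last-ranked option for each voter as a coloop and truncate the matroid to rank $n$.

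### 1.2 Previous results

Polynomial algorithms were known for the following preferences.

| Outcomes | Equal votes | Weighted votes |
|---|---|---|
| Matchings | rankings with ties [1]; partial orders [15] | rankings with ties [20] |
| Matroid, voters may go unserved | partial orders [16] | strict rankings [14] |
| Assignments | partial orders [15] | none, to our knowledge |
| Matroid bases | partial orders [16] | none, to our knowledge |

The strongest entries are due to Kavitha, Makino, Schlotter and Yokoi [16], and to Iwamasa, Kobayashi, Mahara and Takazawa [14] in October 2026. The first was extended to maximum-utility outcomes in [4]. Outside matroids, hardness was known for particular problems, notably popular roommates [6, 11].

There are two standard measures of unpopularity, both due to McCutchen [19].

- The *margin* is $\mu(M)=\max_N\Delta(N,M)$.
- The *factor* $u(M)$ is the least $U\in[0,\infty]$ such that, in every move from $M$ to another outcome, the number of voters who gain is at most $U$ times the number who lose. It is infinite if some move has a gainer and no loser.

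For matchings, McCutchen proved that finite factors are integers and that deciding whether some matching has $u\le2$ is NP-hard. This excludes approximation ratios below $3/2$, and we know of no stronger lower bound. Huang et al. [13] gave upper bounds for special instances.

Kavitha et al. [15] proved that the margin problem for assignments is W[1]-hard with ties, and asked whether it is fixed-parameter tractable for strict rankings. They also asked for the complexity of minimum-cost popular matching with partial orders.

### 1.3 New results

**Theorem 1 (algorithm).** *Let $\mathcal F$ be the set of bases of a matroid given by an independence oracle. Let the $\varphi_a$ be arbitrary skew-symmetric integer functions, written in binary. A deterministic polynomial-time algorithm finds a popular outcome or reports that none exists. One may also require the outcome, but not its opponents, to avoid a given set $F\subseteq E$. For weighted voters the algorithm is strongly polynomial.*

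This covers every cell of the table, with arbitrary preferences.

The next theorem shows that matroids are the limit. A *constraint type* is a nonempty family $R\subseteq2^{[d]}$, listing the sets of applications that a school or project can accept together. It is a *generalized matroid* if, for all $X,Y\in R$ and $x\in X\setminus Y$, one of the following holds:

- $X-x$ and $Y+x$ belong to $R$;
- $X-x+y$ and $Y+x-y$ belong to $R$ for some $y\in Y\setminus X$.

Let $\Gamma$ be a finite set of constraint types. In an instance of $\mathrm{Pop}(\Gamma)$, the set $E$ is also partitioned into *sites*. Each site either carries a constraint from $\Gamma$ or is an *ordinary object*, which accepts exactly one, or at most one, of its options. A set is feasible if every site accepts its part of the set. The question is whether a popular outcome exists.

**Theorem 2 (dichotomy).** *If every member of $\Gamma$ is a generalized matroid, then $\mathrm{Pop}(\Gamma)$ is solvable in polynomial time for arbitrary $\varphi_a$. Otherwise it is NP-hard, even with equal votes and strict rankings.*

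The algorithm uses the recent polynomial-time method for $\ell_\infty$-contractions [7, 21]. The next theorem shows that some strong tool is needed. Whether mean-payoff games are polynomial was asked in 1988 [12] and remained open until [21].

**Theorem 3 (games).** *Take a mean-payoff game with $k$ vertices of out-degree two and integer rewards in $[-W,W]$, where $W\ge1$. One can construct in polynomial time an assignment instance with at most $10k$ voters, strict lists of length at most three and weights at most $(k+1)W+1$. The instance has a popular assignment if and only if every vertex of the game has nonnegative value. Every popular assignment encodes a positional strategy guaranteeing this.*

Finally, the natural optimization versions are hard in the most basic models.

**Theorem 4.** *The following hold with equal votes.*

*(a) For every $\varepsilon>0$, it is NP-hard to distinguish instances having a matching with $u\le2$ from instances in which every matching has $u\ge n^{1-\varepsilon}$. This holds for strict rankings.*

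*(b) Deciding whether some assignment has margin at most $k$ is W[P]-hard with parameter $k$, even for strict rankings. Unless FPT = W[1], there is no fixed-parameter approximation algorithm with any computable ratio $\rho(k)$.*

*(c) Minimum-cost popular matching with partial orders is NP-hard, even with costs in $\{0,1\}$.*

Part (a) is tight at both ends. A factor below $2$ means popularity, and any Pareto-optimal matching has factor at most $n-1$. Parts (b) and (c) answer the two questions from [15].

### 1.4 Method

A popular outcome is certified by prices [15, 16], but the conditions on the prices depend on the unknown outcome. The algorithms of [15, 16] raise prices one level at a time. With binary weights there are exponentially many levels.

We start instead from a popular *lottery*, which always exists [17]. The lottery divides the voters into clusters. Our key step shows that, on the support of the lottery, its prices determine those of *every* popular outcome up to one additive constant per cluster. These constants form a fixed point of a nonexpansive map, which we evaluate by matroid intersection.

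Popular lotteries were used earlier to find strongly popular matchings [3]. The discounting in Section 4 is a standard device for games [25]. The cycles in Section 6 are weighted relatives of the gadgets in [15, Section 7].

The exponent in Theorem 1 is large. We do not improve the running time of [15] for equal votes.

## 2. Tools

We identify sets with their incidence vectors, and $\|\cdot\|$ is the maximum norm. Let $\mathcal M$ be the matroid, $r$ its rank function and $B$ its base polytope. Put
$$Q=\{x\ge0:x(E_a)=1\text{ for all }a\},\qquad P=B\cap Q.$$
We use the following known results.

**(T1)** $P$ is the convex hull of the outcomes. Weighted matroid intersection and separation over $B$ take polynomial time [22, Chapters 40–41].

**(T2)** Fix $z\in B$. For $e\ne f$, write $e\to f$ if $z+\delta(\mathbf 1_f-\mathbf 1_e)\in B$ for some $\delta>0$. Then $z$ maximizes $p\cdot y$ over $y\in B$ if and only if $p_f\le p_e$ whenever $e\to f$ [9, Section 3].

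**(T3)** Let $\emptyset=U_0\subset\dots\subset U_h=E$. A set $M$ is a base with $|M\cap U_i|=r(U_i)$ for all $i$ if and only if each $M\cap(U_i\setminus U_{i-1})$ is a base of the minor $(\mathcal M|U_i)/U_{i-1}$ [22, Chapter 39].

**(T4)** Suppose a nonempty polytope has a polynomial-time separation oracle and is defined by inequalities of polynomial bit length each. Then one can optimize over it, and find a point in its relative interior, in polynomial time [10, Sections 6.4–6.5].

**(T5)** (OpenAI [21, Section 6]; see Fearnley [7, Theorem 3.9 and Section 4].) Let $G:[0,1]^k\to[0,1]^k$ satisfy $\|G(x)-G(y)\|\le(1-\gamma)\|x-y\|$. A deterministic algorithm finds $x$ with $\|G(x)-x\|\le\eta$. The number of bit operations and of evaluations of $G$ at rational points is polynomial in $k$, $\log(1/\gamma)$ and $\log(1/\eta)$.

Result (T5) comes from recent preprints and is used once, in Section 4. The independent algorithm of Soleymani and Farina [23] can replace it, at the price of a quasipolynomial number of operations.

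## 3. The structure of popular outcomes

Assume that an outcome exists, and delete all loops of $\mathcal M$. Let $\Phi$ be the block-diagonal matrix with $\Phi_{fe}=\varphi_a(f,e)$ for $e,f\in E_a$. It is skew-symmetric, and $\Delta(N,M)=N^{\mathsf T}\Phi M$. The polytope of popular lotteries is
$$Z=\{x\in P:\ y^{\mathsf T}\Phi x\le0\text{ for all }y\in P\}.$$
By (T1), the popular outcomes are exactly the outcomes in $Z$. The minimax theorem shows that $Z\ne\emptyset$, because
$$\min_{x\in P}\max_{y\in P}y^{\mathsf T}\Phi x=\max_{y\in P}\min_{x\in P}y^{\mathsf T}\Phi x\le\max_{y\in P}y^{\mathsf T}\Phi y=0.$$

### 3.1 Prices

A vector $p\in\mathbb R^E$ *supports* $x\in P$ if $x$ maximizes the linear function $p$ over $B$ and maximizes the linear function $\Phi x-p$ over $Q$. For an outcome $M$, the second condition reads
$$p_f\ge p_{M_a}+\varphi_a(f,M_a)\qquad\text{for all }a\text{ and }f\in E_a.\tag{1}$$

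**Lemma 5.** *(i) A point $x\in P$ lies in $Z$ if and only if some $p$ supports it.*

*(ii) If $p$ supports $x$, then every $x'\in Z$ also maximizes $p$ over $B$ and $\Phi x-p$ over $Q$.*

*Proof.* Since $x^{\mathsf T}\Phi x=0$, we have $x\in Z$ exactly when $x$ maximizes the linear function $\Phi x$ over $B\cap Q$. The normal cone of an intersection of polyhedra is the sum of their normal cones. This gives (i).

For (ii), both $x$ and $x'$ lie in $Z$. Hence $x'^{\mathsf T}\Phi x\le0$ and $x^{\mathsf T}\Phi x'\le0$, and skew-symmetry makes both zero. Therefore
$$p\cdot x'+(\Phi x-p)\cdot x'=0=p\cdot x+(\Phi x-p)\cdot x.$$
Each term on the left is at most the corresponding term on the right, so the corresponding terms are equal. ∎

Fix a point $z$ in the **relative interior** of $Z$ and a vector $q$ supporting $z$. Let $S=\{e:z_e>0\}$, and let $\to$ be the relation of (T2) at $z$. Write $e\leadsto f$ if there is a directed path from $e$ to $f$, possibly of length zero.

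All of these can be computed in polynomial time:

- By (T1) we can separate over $Z$, so (T4) gives $z$.
- Each arc is tested by maximizing $\delta$, again by (T4).
- The vector $q$ is any solution of an explicit linear system. It requires $q_f\le q_e$ for all arcs $e\to f$, and $(\Phi z-q)_f\le(\Phi z-q)_e$ for all $a$, $e\in S\cap E_a$ and $f\in E_a$.

### 3.2 Blocks and clusters

Call the strongly connected components of $(E,\to)$ *blocks*. Number them $K_1,\dots,K_h$ so that arcs between different blocks go forward, and put $U_i=K_1\cup\dots\cup K_i$. An option outside $S$ has no outgoing arc, so it is a block by itself.

Call an outcome $M$ *admissible* if $|M\cap K|=z(K)$ for every block $K$. An admissible outcome is contained in $S$.

**Lemma 6.** *We have $z(U_i)=r(U_i)$ for all $i$, and every popular outcome is admissible.*

*Proof.* No arc enters $U_i$. By (T2), $z$ maximizes $y(U_i)$ over $y\in B$, so $z(U_i)=r(U_i)$. A linear function that is maximized over $Z$ at a relative interior point is constant on $Z$. Hence $x(U_i)=z(U_i)$ for all $x\in Z$. Taking differences gives $x(K_i)=z(K_i)$. ∎

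Join two voters if some block contains an option of each. The connected components of this graph are the *clusters*. Write $E_C$ for the options of the voters in cluster $C$, and $C(e)$ for the cluster of the owner of $e$. Every block lies within one set $E_C$.

A *local outcome* for $C$ is a set $L\subseteq E_C$ that contains exactly one option of each voter of $C$ and meets each block $K_i\subseteq E_C$ in a base of $(\mathcal M|U_i)/U_{i-1}$. This minor has rank $z(K_i)$, so $L\subseteq S$.

By (T3) and Lemma 6, **the admissible outcomes are exactly the unions of one local outcome per cluster.** Finding a local outcome inside a given set is a matroid intersection problem.

### 3.3 Rigidity

**Lemma 7 (rigidity).** *Let $p$ support an outcome $M$. Then $d=p-q$ is constant on $S\cap E_C$ for every cluster $C$.*

*Proof.* By Lemma 5, $M$ is popular and $z$ maximizes both $p$ and $q$ over $B$. By (T2), both vectors are constant on blocks, and so is $d$. Since $M$ is admissible,
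$$\sum_{e\in E}z_ed_e^2=\sum_a d_{M_a}^2.\tag{2}$$

Fix a voter $a$ and put $g=M_a$. By Lemma 5(ii), both $z$ and $M$ maximize both $\Phi M-p$ and $\Phi z-q$ over $Q$. Since $Q$ is a product of simplices, the restrictions of $z$ and $M$ to $E_a$ give equal values to each of these two functions. With sums over $e\in E_a$, this says
$$\sum_e z_e\varphi_a(e,g)-\sum_ez_ep_e=-p_g,$$
$$\sum_ez_e\varphi_a(g,e)-q_g=-\sum_ez_eq_e.$$
The second equation uses $\sum_{e,f\in E_a}z_ez_f\varphi_a(f,e)=0$. When we add the equations, the $\varphi_a$ terms cancel, leaving
$$d_{M_a}=\sum_{e\in E_a}z_ed_e.$$
So $d_{M_a}$ is the mean of $d$ under voter $a$'s lottery. By (2), the sum of the variances is
$$\sum_a\sum_{e\in E_a}z_e(d_e-d_{M_a})^2=\sum_{e\in E}z_ed_e^2-\sum_ad_{M_a}^2=0.$$
Hence $d$ is constant on each set $S\cap E_a$. It is also constant on blocks, and a block joining two voters lies in $S$. The claim follows. ∎

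### 3.4 A normal form

Introduce one real variable $s_C$ for each cluster. To an option $g\in S\cap E_a$ attach the following system of difference constraints:
$$\Sigma(g):\qquad s_{C(g)}\le s_{C(e)}+q_e-q_g-\varphi_a(f,g)\quad\text{for all }f\in E_a,\ e\in S\text{ with }e\leadsto f.$$

**Theorem 8.** *An outcome $M$ is popular if and only if it is admissible and $\bigcup_{g\in M}\Sigma(g)$ has a real solution.*

*Proof.* Let $M$ be popular and let $p$ support it. By Lemma 6, $M$ is admissible. By Lemma 7, there is a vector $s$ with $p_e=q_e+s_{C(e)}$ for all $e\in S$.

Take $g=M_a$, $f\in E_a$ and $e\in S$ with $e\leadsto f$. Since $z$ maximizes $p$ over $B$, (T2) gives $p_f\le p_e$. Together with (1), this yields $p_g+\varphi_a(f,g)\le p_e$, which is the required inequality.

Conversely, let $M$ be admissible and let $s$ be a solution. For every $f\in E$, define
$$p_f=\min\{q_e+s_{C(e)}:\ e\in S,\ e\leadsto f\}.$$
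This minimum is over a nonempty set. Indeed, no arc enters $U=\{e\in E:e\leadsto f\}$, so $z(U)=r(U)$ by (T2), and $r(U)\ge1$ because $f$ is not a loop.

The vector $p$ is nonincreasing along arcs. Thus $z$ maximizes it over $B$, and it is constant on blocks. Admissibility gives $p\cdot M=p\cdot z$, so $M$ also maximizes $p$ over $B$.

For $g=M_a$ and $f\in E_a$, the definition of $p_g$ and the system $\Sigma(g)$ give
$$p_g+\varphi_a(f,g)\le q_g+s_{C(g)}+\varphi_a(f,g)\le p_f.$$
This is (1). So $p$ supports $M$, and $M$ is popular. ∎

Thus the clusters choose their local outcomes independently, and each choice imposes only upper bounds on that cluster's own variable.

## 4. The algorithm: proof of Theorem 1

If there is no outcome, stop. Otherwise compute the objects of Section 3. If some cluster has no local outcome avoiding $F$, report that there is no solution; this is correct by Lemma 6.

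Multiply $\Phi$ and $q$ by a common denominator of the entries of $q$. Popularity is unchanged, and the constants in all systems $\Sigma(g)$ become integers. Let $W\ge1$ bound their absolute values, so that $\log W$ is polynomial in the input length. Let $k$ be the number of clusters.

We use a standard fact. A system of constraints $s_C\le s_{C'}+c$ on $k$ variables, with $|c|\le W$, is solvable exactly when its constraint digraph has no negative cycle. In that case shortest paths give a solution in $[-kW,0]^k$.

**The map.** Let $t_g(s)$ be the least right-hand side in $\Sigma(g)$. Define $T:\mathbb R^k\to\mathbb R^k$ by
$$T_C(s)=\max_L\ \min_{g\in L}t_g(s),$$
where $L$ ranges over the local outcomes for $C$ that avoid $F$. This map has three properties.

1. We can compute $T_C(s)$ and a maximizing $L$ in polynomial time. For each threshold $\theta$ among the values $t_g(s)$, test by matroid intersection whether $\{g\in (S\cap E_C)\setminus F:t_g(s)\ge\theta\}$ contains a local outcome.
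2. We have $\|T(s)-T(s')\|\le\|s-s'\|$ and $\|T(s)\|\le\|s\|+W$. This is because each coordinate is a maximum of minima of terms $s_{C'}+c$.
3. We have $T(s)\le s$, because the choice $e=f=g$ in $\Sigma(g)$ has right-hand side $s_{C(g)}$.

**The procedure.** Put
$$\rho=kW,\qquad\gamma=\frac1{(k+1)(2\rho+2)},\qquad G=(1-\gamma)T.$$
By property 2, $G$ is a $(1-\gamma)$-contraction that maps $[-W/\gamma,W/\gamma]^k$ into itself. Rescale this cube and apply (T5) to find $s$ with $\|G(s)-s\|\le\gamma$.

For each cluster, choose a local outcome attaining $T_C(s)$, and let $M$ be their union. It is an admissible outcome avoiding $F$. Test whether $M$ is popular by weighted matroid intersection. Return $M$ if it is, and otherwise report that there is no solution. Every step takes polynomial time.

**Correctness.** Suppose that some popular outcome avoids $F$. We must show that $M$ is popular.

By Theorem 8 there is a vector $s^*$ with $\|s^*\|\le\rho$ and $s^*\le T(s^*)$. Property 3 gives $T(s^*)=s^*$. Therefore
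$$\begin{aligned}\|s-s^*\|&\le\|s-G(s)\|+\|G(s)-G(s^*)\|+\|G(s^*)-s^*\|\\&\le\gamma+(1-\gamma)\|s-s^*\|+\gamma\rho.\end{aligned}$$
So $\|s-s^*\|\le\rho+1$, and property 2 gives $\|T(s)\|\le2\rho+1$. It follows that
$$\|s-T(s)\|\le\gamma+\gamma\|T(s)\|\le\frac1{k+1}.$$

By the choice of $M$, the vector $s$ violates each constraint of $\bigcup_{g\in M}\Sigma(g)$ by at most $1/(k+1)$. Sum these inequalities around a simple cycle of the constraint digraph. The cycle has at most $k$ arcs, so its weight exceeds $-1$. The weight is an integer, so it is nonnegative. The system is therefore solvable, and $M$ is popular by Theorem 8.

**Strong polynomiality.** For weighted voters, popularity depends only on the signs of $w\cdot v$ for $v\in\{0,\pm1\}^n$. The Frank–Tardos algorithm [8] replaces $w$, in strongly polynomial time, by an integer vector with $\mathrm{poly}(n)$ bits that preserves all these signs. We run it first. ∎

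## 5. The dichotomy: proof of Theorem 2

We use three standard facts about generalized matroids [24; 9, Sections 3.5 and 17].

- They are closed under direct sums.
- Their members of any one size, if there are any, form the bases of a matroid.
- A nonempty family is a generalized matroid if and only if every edge of its convex hull is parallel to some $\mathbf 1_i$ or $\mathbf 1_i-\mathbf 1_j$.

### 5.1 The tractable case

Ordinary objects are generalized matroids. So if all members of $\Gamma$ are too, the feasible sets of size $n$ are the bases of a matroid, unless there are none.

To test whether a set $I$ extends to such a base, list for each site the sizes of its accepted sets that contain the site's part of $I$. Then use dynamic programming to test whether one size per site can be chosen with sum $n$. This is an independence oracle, so Theorem 1 applies.

### 5.2 The hard case

Suppose that $R\in\Gamma$, with $R\subseteq 2^{[d]}$, is not a generalized matroid. Then its convex hull has an edge with endpoints $X,Y$ such that $|X\setminus Y|\ge2$. Say $1,2\in X\setminus Y$. Fix $c\in\mathbb Z^d$ whose maximizers over $R$ are exactly $X$ and $Y$.

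We reduce from popular roommates. The input is a graph on $\nu$ vertices, each of which strictly ranks its neighbours and ranks being single last. Deciding whether the graph has a popular matching is NP-hard [6, 11].

**Wires.** A *wire of value $b\in\mathbb Z$* has $\ell=|b|+2$ voters. Voter $j$ has two options, $\mathrm{on}_j$ and $\mathrm{off}_j$. For $j<\ell$, an ordinary object accepts exactly one of $\mathrm{off}_j$ and $\mathrm{on}_{j+1}$. Hence in any outcome the voters are all on or all off.

Choose strict preferences so that the number of voters preferring on, minus the number preferring off, is $b$. The options $\mathrm{on}_1$ and $\mathrm{off}_\ell$ are the wire's *head* and *tail*.

**Construction.** Each vertex $u$ becomes a voter. She has an option $(u,v)$ for each neighbour $v$ and an option "single", ranked as in the input. The last option is alone at an object accepting at most one option.

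For each edge $uv$, create $d$ wires, the $i$-th of value $(\nu+1)c_i$. Place their ends as follows.

- The $d$ heads form a site with constraint $R$.
- The tail of wire 1 and the option $(u,v)$ form an exactly-one object.
- The tail of wire 2 and the option $(v,u)$ form an exactly-one object.
- Every other tail is alone at an at-most-one object.

So wire 1 is on exactly when $(u,v)$ is chosen, and wire 2 is on exactly when $(v,u)$ is chosen. Since $R$ and $c$ are fixed, the instance has polynomial size.

**Correctness.** Call an outcome *clean* if every $R$-site accepts $X$ or $Y$. Clean outcomes correspond bijectively to matchings: the matched edges are those whose site accepts $X$.

Let $c(M)$ be the total $c$-value of the sets accepted at the $R$-sites. The clean outcomes are exactly those that maximize $c(M)$. Moreover,
$$\Delta(N,M)=\Delta_0(N,M)+(\nu+1)\bigl(c(N)-c(M)\bigr),$$
where $\Delta_0$ counts the votes of the vertex voters and $|\Delta_0|\le\nu$.

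Thus every clean outcome defeats every outcome that is not clean. Between clean outcomes, $\Delta$ is the roommates vote. So the popular outcomes correspond exactly to the popular matchings. ∎

## 6. Mean-payoff games: proof of Theorem 3

From now on the options are edges of a bipartite graph, and $M_a$ denotes the object of voter $a$. For an assignment $M$, linear programming duality gives, as in [15],
$$\mu(M)=\min_p\sum_a\lambda_a,\qquad \lambda_a=\max_b\bigl(\varphi_a(b,M_a)+p(M_a)-p(b)\bigr)\ge0.\tag{3}$$
Here $p$ ranges over prices on the objects, and $b$ ranges over the list of $a$. By total unimodularity, some integer $p$ attains the minimum. In particular, $M$ is popular exactly when some $p$ satisfies
$$p(b)\ge p(M_a)+\varphi_a(b,M_a)\quad\text{for all edges }(a,b).\tag{4}$$

In a mean-payoff game, each vertex belongs to Max or Min. By positional determinacy [5], all values are nonnegative exactly when Max can keep one arc at each of her vertices so that these arcs, together with all of Min's arcs, contain no negative cycle.

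This is the general problem. To test a single start vertex, let Max jump to it after any move, at a sufficiently large loss. Larger out-degrees are removed by binary trees.

Give each vertex two *states*, $0$ and $1$. At a Max vertex, the two states keep the first and the second outgoing arc respectively. At a Min vertex, each state keeps both arcs.

**Construction.** Put $H=kW+1$. Each object $b$ will have a *height* $h(b)$. For each vertex $u$, create the following objects, called *peaks*:

- a *port* $o_u$ of height $0$;
- for each state $\sigma$ and each arc $uv$ kept in that state, a peak $(\sigma,uv)$ of height $-c$, where $c$ is the reward of the arc.

There are at most five peaks for $u$. Arrange them in a cycle, and put a *valley* object of height $-H$ between consecutive peaks. Between each adjacent peak and valley put a voter. She prefers the peak, and her weight is the difference of the two heights. This weight lies in $[1,H+W]$.

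The cycle has two perfect matchings, which we identify with the states of $u$. Of the two voters next to the peak $(\sigma,uv)$, exactly one receives her valley in state $\sigma$. Insert $o_v$ in the middle of her list, and call this an *extra edge*.

**Popular assignments use no extra edge.** Let $M^0$ and $M^1$ put all cycles in state $0$ and in state $1$ respectively. Let $m_a$ be the mean height of the peak and the valley of voter $a$. If $b$ is one of these two objects, then
$$\tfrac12\bigl(\varphi_a(b,M^0_a)+\varphi_a(b,M^1_a)\bigr)=h(b)-m_a.$$
On an extra edge, the left side is $0$ and the right side is $(H+c)/2>0$.

Every assignment $N$ satisfies $\sum_ah(N_a)=\sum_bh(b)=\sum_am_a$. So if $N$ uses an extra edge, then $\Delta(N,M^0)+\Delta(N,M^1)<0$, and $N$ is not popular.

**Which choices of states are popular.** Let $M$ choose a state for each cycle. On the edges of the cycle of $u$, condition (4) says that $p-h$ is nondecreasing around the cycle. Equivalently, $p-h$ equals a constant $s_u$ there.

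Consider the extra edge belonging to the peak $(\sigma,uv)$. Its voter has weight $H-c$.

- If $u$ is in state $\sigma$, she holds her valley. Then (4) reads $s_v\ge(s_u-H)+(H-c)$, that is, $s_u\le s_v+c$.
- Otherwise she holds her peak, and (4) reads $s_u\le s_v+H$.

The constraints of the first kind are solvable exactly when the kept arcs contain no negative cycle. In that case they have a solution in $[-kW,0]^k$, which also satisfies the constraints of the second kind. So $M$ is popular exactly when its states give Max a strategy guaranteeing nonnegative mean payoff from every vertex. ∎

## 7. Near-popularity and costs: proof of Theorem 4

### 7.1 The unpopularity factor

Take a 3-CNF formula with $\nu$ variables and $m$ clauses, each containing three distinct literals. Let $L$ be a positive integer. Create the following objects:

- for each literal $\ell$, an ordered sequence $X_\ell=(x_{\ell,1},\dots,x_{\ell,L})$;
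- for each variable $i$ and each $j\in[L]$, an object $g_{i,j}$;
- for each clause $c$ and each $j\in[L]$, objects $h_{c,j}$ and $h'_{c,j}$.

There are two kinds of voters, and all of them rank being unmatched last.

- For each literal $\ell$ of variable $i$ and each $j\in[L]$, a *selector* ranks $g_{i,j}\succ x_{\ell,j}$.
- For each clause $c$, literal $\ell\in c$ and $j\in[L]$, a *clause voter* ranks $h_{c,j}\succ h'_{c,j}\succ x_{\ell,1}\succ\dots\succ x_{\ell,L}$.

**If the formula is satisfiable, some matching has $u\le2$.** Fix a satisfying assignment. Selectors of false literals receive their $g$-objects, and selectors of true literals receive their $x$-objects. For each pair $(c,j)$, leave unmatched one clause voter whose literal is true, and give $h_{c,j}$ and $h'_{c,j}$ to the other two. Call this matching $M$.

Give price $2$ to all $g_{i,j}$ and $h_{c,j}$, and price $1$ to all $h'_{c,j}$ and all matched $x$-objects. Unmatched objects, and being unmatched, have price $0$.

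In a move from $M$ to any other matching, the price of each voter who gains rises by at least $1$. The price of each voter who loses falls by at most $2$. The total cannot rise, because $M$ uses every object of positive price. Hence $u(M)\le2$.

**If some matching has $u(M)<L/3-1$, the formula is satisfiable.** Since $u(M)$ is finite, no voter prefers an unmatched object to what she has.

Suppose that $t\ge1$ clause voters hold objects of $X_\ell$. They rank these objects identically. Evict the holder of the best one, and move each of the others up to the next better object among these $t$. Then $t-1$ voters gain and one loses. So $t-1\le u(M)$, and $t<L/3$.

Call $\ell$ *full* if all of $X_\ell$ is matched. In that case, more than $2L/3$ of its selectors hold their $x$-objects. If both literals of variable $i$ were full, then for some $j$ both selectors would hold $x$-objects. The object $g_{i,j}$, which they prefer, would be unmatched. This is impossible, so some truth assignment makes every full literal true.

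Now consider a clause $c$. At least $L$ of its $3L$ voters hold neither an $h$-object nor an $h'$-object. Fewer than $3\cdot L/3$ of them hold $x$-objects. So one of them is unmatched, and her literal must be full. The clause is therefore satisfied.

Finally, the number of voters is $n=(2\nu+3m)L$. Taking $L=(2\nu+3m)^{\lceil2/\varepsilon\rceil}$ gives $n^{1-\varepsilon}\le L/(2\nu+3m)\le L/3-1$. This proves (a). ∎

### 7.2 The unpopularity margin

Take a circuit with $m$ inputs and binary AND and OR gates, without constants. Let $\mathrm{opt}\le m$ be the least number of true inputs that satisfy it. Deciding whether $\mathrm{opt}\le k$ is W[P]-complete [2]. Unless FPT = W[1], this problem has no fixed-parameter approximation algorithm with any computable ratio [18]. It therefore suffices to construct an instance with strict rankings whose least margin is exactly $\mathrm{opt}$.

**Construction.** Put $K=m+1$. Append to the output a path of $D=2K+2$ one-input AND gates. Take $K$ copies of the resulting circuit, sharing only the inputs.

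Each input or gate $v$ has an object $o_v$. Each gate $g$ has a second object $\bar o_g$ and two voters, both of whom rank $o_g$ first and $\bar o_g$ last. Their *middle choices* are as follows.

- At an AND gate, both voters list $o_v$ for every predecessor $v$, in any order.
- At an OR gate with predecessors $v$ and $v'$, one voter lists $o_v$ and the other lists $o_{v'}$.

Each input $i$ has one voter. She lists the objects $o_g$ of the $K$ output gates, in any order, and then $o_i$.

Call an assignment *standard* if each input voter $i$ holds $o_i$ and the two voters of each gate $g$ hold $o_g$ and $\bar o_g$.

**Nonstandard assignments have margin at least $K$.** Suppose that in $M$, exactly $t$ input voters hold output objects and exactly $t'$ gate voters hold middle choices. If $t=0$, induction from the inputs shows that $M$ is standard. So $t\ge1$.

If an input voter takes the output object of a copy, a voter of that gate must take the predecessor's object. This repeats along the appended path. Hence $t'\ge Dt$.

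Let $M^0$ and $M^1$ be standard assignments that differ at every gate, and average each voter's vote for $M$ against the two. A gate voter contributes $\frac12$, $0$ or $-\frac12$ according as she holds her first, a middle or her last choice. The input voters contribute $t$ in total.

Every $\bar o_g$ is held by a voter of $g$. So among gate voters, last choices outnumber first choices by exactly $t'$. Thus
$$\tfrac12\bigl(\Delta(M,M^0)+\Delta(M,M^1)\bigr)=t-\frac{t'}2\le-K,$$
and $\mu(M)\ge K$.

**Some assignment has margin at most $\mathrm{opt}$.** Fix an optimal satisfying input. Let $p(o_v)\in\{0,1\}$ be the truth value of $v$, and put $p(\bar o_g)=p(o_g)-1$. Choose a standard assignment in which, at each OR gate, $\bar o_g$ goes to a voter listing a predecessor of maximum value.

In (3), every gate voter then has $\lambda=0$, and input voter $i$ has $\lambda=p(o_i)$. So the margin is at most $\mathrm{opt}$.

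**Every assignment has margin at least $\mathrm{opt}$.** We may assume that $\mu(M)\le m$, so $M$ is standard. Take integer prices attaining (3). At most $m$ voters have $\lambda>0$, so in some copy all gate voters have $\lambda=0$.

Consider a gate $g$ of this copy. The holder of $o_g$ gives $p(\bar o_g)\ge p(o_g)-1$. The holder of $\bar o_g$ gives
$$p(o_v)\ge p(\bar o_g)+1\ge p(o_g)$$
for every predecessor $v$ on her list. So $p(o_g)$ is at most the minimum predecessor price at an AND gate, and at most the maximum at an OR gate.

Let $\theta$ be the price of this copy's output object. By induction over the gates, the inputs $i$ with $p(o_i)\ge\theta$ satisfy the circuit. Each of their voters has $\lambda\ge1+p(o_i)-\theta\ge1$. Hence $\mathrm{opt}\le\mu(M)$. This proves (b). ∎

### 7.3 Minimum cost with partial orders

When voters may be unmatched, duality takes the following form. A matching $M$ is popular exactly when some prices $p\ge0$, zero on unmatched objects, satisfy (4). Here being unmatched counts as a last-ranked option of price $0$. Comparing with this option shows that all prices are at most $1$.

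**Construction.** We reduce from Vertex Cover. For every vertex or edge $i$ of the graph, create objects $x_i,y_i$ and voters $a_i,a'_i$, each adjacent to both objects. Create also an object $t$ and a voter $a_t$ adjacent only to $t$. Add the following *outside* edges and preferences.

- For a vertex $v$, the voter $a_v$ is also adjacent to $t$, and $t\succ x_v$.
- For an edge $e=uv$, the voter $a_e$ is also adjacent to $x_u$ and $x_v$, with $x_u\succ x_e$ and $x_v\succ y_e$.

Voters are indifferent between all other pairs of objects. The edges $(a_v,y_v)$ cost $1$, and all other edges cost $0$.

**A popular matching uses no outside edge.** Let $p$ be its prices. Suppose first that $a_e$ holds $x_u$; the case of $x_v$ is symmetric. One of $x_e,y_e$ is then unmatched. The other is unmatched or is held by the indifferent voter $a'_e$. So both have price $0$.

Since $a_e$ is indifferent between $x_u$ and $y_e$, we get $p(x_u)=0$. By (4), neither $a'_u$ nor $a_u$ can be unmatched. So $a'_u$ holds $y_u$, which forces $p(y_u)=0$, and $a_u$ holds $t$.

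Suppose instead that no edge voter uses an outside edge, but some $a_u$ holds $t$. The argument used for $x_e,y_e$ now gives $p(x_u)=p(y_u)=0$.

In both cases $a_u$ holds $t$ and is indifferent between $t$ and $y_u$, so $p(t)=0$. But $a_t$ is unmatched, which forces $p(t)\ge1$. This is a contradiction.

**From matchings to covers.** A popular matching is maximal. So it gives $t$ to $a_t$ and matches $\{a_i,a'_i\}$ to $\{x_i,y_i\}$ for every $i$.

If $a_v$ holds $x_v$, then $p(x_v)\le p(t)-1\le0$. For each edge $e=uv$, the voter $a_e$ forces $p(x_u)\ge1$ or $p(x_v)\ge1$. Hence the vertices $v$ for which $a_v$ holds $y_v$ form a vertex cover. Its size is the cost of the matching.

**From covers to matchings.** Given a vertex cover $U$, let $a_v$ hold $y_v$ if $v\in U$, and $x_v$ otherwise. For $e=uv$, let $a_e$ hold $x_e$ if $u\in U$, and $y_e$ otherwise. Each $a'_i$ takes the remaining object of its pair, and $a_t$ takes $t$.

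Give price $1$ to $t$ and to $x_v,y_v$ for $v\in U$, and price $0$ to all other objects. These prices satisfy (4), so the matching is popular. Its cost is $|U|$. This proves (c). ∎
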